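\documentclass[12pt,leqno]{article}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\O{\mathcal{O}}

\title{Alternating knots, hidden symmetries and reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The figure-eight knot and the two dodecahedral knots are alternating, achiral, and have hidden symmetries. We prove that no other hyperbolic knot has these three properties. More generally, no other alternating knot with hidden symmetries is commensurable with a non-orientable orbifold. It follows that an achiral hyperbolic alternating knot is determined by its commensurability class, the dodecahedral pair being the only exception. The main step is a description of the horoball packings of orbifolds with an $S^2(3,3,3)$ cusp and a parabolic translation of length less than $2$.
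\end{abstract}

\section{Introduction}

\noindent Two hyperbolic knots in $S^3$ are \emph{commensurable} if their complements have a common finite cover. The figure-eight is the only arithmetic knot \cite{Re}. For any other hyperbolic knot $K$, the commensurator of the knot group in $\mathrm{Isom}(\H^3)$ is discrete \cite{Mar}. We write $\O_{full}(K)$ for the corresponding orbifold, and $\O_{min}(K)$ for the quotient of $\H^3$ by the orientation-preserving subgroup.

A \emph{hidden symmetry} of $K$ is an isometry between finite covers of $S^3\setminus K$ which does not lift an isometry of $S^3 \setminus K$. A non-arithmetic knot has one exactly when the cusp of $\O_{min}(K)$ is rigid, that is, has a turnover as its cross section \cite[Proposition 9.1]{NR}. Knots without hidden symmetries have at most three knots in their commensurability class \cite{BBCW1}, so hidden symmetries are the main obstacle to classifying knots up to commensurability.

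Neumann and Reid conjectured that the only knots with hidden symmetries are the figure-eight and the two dodecahedral knots of \cite{AR}. This is true for two-bridge knots \cite{RW} and for certain highly twisted knots \cite{HMW}. It is false in general, by the examples of DeBlois, Gharagozlou and Hoffman \cite{DGH}. Those examples are chiral and non-alternating, whereas the three classical ones are achiral and alternating. Our main result says that this characterises the classical examples.

\begin{theorem}\label{t:main}
Let $K$ be a hyperbolic alternating knot with hidden symmetries. If $K$ is achiral, or more generally if $S^3\setminus K$ is commensurable with a non-orientable orbifold, then $K$ is the figure-eight knot or one of the dodecahedral knots.
\end{theorem}

\begin{corollary}\label{c:class}
Let $K$ be an achiral hyperbolic alternating knot, and let $K'$ be any hyperbolic knot commensurable with $K$. Then either $K'=K$, or $K$ and $K'$ are the two dodecahedral knots.
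\end{corollary}

The closest earlier work is that of Boileau, Boyer, Cebanu and Walsh \cite{BBCW2}. They study \emph{AP knots}, those for which every closed essential surface in the exterior carries an accidental parabolic. Alternating knots are AP \cite{Me, Ad2}. They obtain the conclusion of Theorem \ref{t:main} for AP knots which cover a reflection orbifold, and hence for achiral AP knots which cover an orbifold with an $S^2(2,3,6)$ cusp. They expected this cusp type to be the only one which occurs for $\O_{min}(K)$, but $S^2(3,3,3)$ occurs as well \cite{DGH}. When $\O_{min}(K)$ admits a reflection, they reduce the remaining possibilities to three models, $Y333$, $Y244$ and $XO$, and conjecture that no knot complement covers these. Hoffman \cite{Ho3} has since excluded $Y244$. We show that neither of the other two is the minimal orbifold of an alternating knot. For general AP knots we obtain the following. Lengths are measured on the boundary of the maximal cusp.

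\begin{theorem}\label{t:AP}
Let $K$ be a hyperbolic AP knot with hidden symmetries, other than the figure-eight and the dodecahedral knots.

\noindent $(1)$ If $S^3\setminus K$ is commensurable with a non-orientable orbifold, then the meridian of $K$ has length at least $2$.

\noindent $(2)$ No orientation-reversing homeomorphism of $S^3$ preserves $K$ as an oriented knot.
\end{theorem}

Theorem \ref{t:main} follows from part (1) and the fact that the meridian of an alternating knot is shorter than $2$ (Lemma \ref{l:two}). Part (1) depends on the next result, which concerns neither knots nor reflections.

\begin{theorem}\label{t:axis}
Let $\O=\H^3/\Gamma$ be a non-arithmetic orientable orbifold of finite volume with a single cusp, of type $S^2(3,3,3)$. Suppose that some parabolic element of $\Gamma$ has translation length less than $2$ on the boundary of the maximal cusp. Then the geodesic joining the centres of any two tangent horoballs over the maximal cusp is the axis of a rotation of order $3$ in $\Gamma$.
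\end{theorem}

\noindent Adams \cite{Ad1} studied these packings for translation lengths below $\sqrt3$, and we use his method of following a tangent horoball under an element which moves another one to infinity. Between $\sqrt3$ and $2$ a new configuration becomes possible a priori, in which the tangent horoballs avoid the rotation axes. The content of Theorem \ref{t:axis} is that it does not occur.

We have not been able to remove the hypothesis on orientation from Theorem \ref{t:main}. Lemma \ref{l:two} and Theorem \ref{t:axis} do not use it, but the following is left open.

\begin{question}
Does any chiral hyperbolic alternating knot have hidden symmetries?
\end{question}

Section \ref{s:mer} contains two estimates on meridians, both read off from the Wirtinger relations. Theorem \ref{t:axis} is proved in Section \ref{s:horo}, and the remaining results in Section \ref{s:refl}. References to numbered statements in \cite{BBCW2} and \cite{Ho1} follow the arXiv versions.

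\section{Knot groups and meridians}\label{s:mer}

\noindent Throughout, $\omega=e^{2\pi i/3}$, and $c(g)$ denotes the lower left entry of a matrix $g$. Let $K$ be a hyperbolic knot. Normalise its group $\Gamma_K\le PSL_2(\C)$ so that $z\mapsto z+1$ is a meridian. The maximal horoball at $\infty$ then has height $1/m$, where $m$ is the least non-zero value of $|c(g)|$ for $g\in\Gamma_K$. Thus $m$ is the length of the meridian.

We record meridians by vectors, as in \cite{IK}. For $v\in\C^2$ put
$$T_v(w)=w+\det(v,w)\,v .$$
Then $gT_vg^{-1}=T_{gv}$ for $g\in SL_2(\C)$, and $T_v=T_w$ if and only if $v=\pm w$. The normalised meridian is $T_{e_1}$. Given a diagram of $K$, the Wirtinger generator of the arc $j$ is therefore $T_{v_j}$, where $v_j=g_je_1$ and $g_j$ represents an element of $\Gamma_K$. At a crossing with over-arc $j$ and under-arcs $i$ and $k$, the Wirtinger relation becomes
\begin{equation}\label{e:wirt}
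\pm v_k=v_i\pm\det(v_j,v_i)\,v_j .
\end{equation}
Here $\det(v_j,v_i)=c(g_j^{-1}g_i)$. If this number vanishes, then $g_j^{-1}g_i$ is a translation, and so $v_i=\pm v_j$. The $v_j$ span $\C^2$, since $\Gamma_K$ is not abelian.

It is shown in \cite{ACFGK} that $m<3$ for alternating knots. We need a smaller constant.

\begin{lemma}\label{l:two}
The meridian of a hyperbolic alternating knot has length less than $2$.
\end{lemma}

\begin{proof}
In an alternating diagram each arc $j$ is the over-arc of exactly one crossing. Let $i$ and $k$ be the under-arcs there, and put $c_j=\det(v_j,v_i)$. Draw directed edges from $j$ to $i$ and to $k$. The resulting graph is connected, and each vertex has two incoming and two outgoing edges. Hence any vertex can be reached from any other by a directed path.

Let $J$ be the set of arcs for which the Euclidean norm $\|v_j\|$ is largest. Suppose that $c_j=0$ for all $j\in J$. For such $j$, (\ref{e:wirt}) gives $v_i=\pm v_j$ and $v_k=\pm v_j$, so $i,k\in J$. Following directed paths, we find that all the vectors agree up to sign, which is impossible.

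So there is $j\in J$ with $c_j\neq0$. By (\ref{e:wirt}),
$$|c_j|\,\|v_j\|\le\|v_i\|+\|v_k\|\le 2\|v_j\| .$$
Equality in the first step would make $v_k$ parallel to $v_i$. Then $v_j$ would be parallel to $v_i$, contrary to $c_j\ne0$. Hence $m\le|c_j|<2$.
\end{proof}

The next lemma is essentially Hoffman's \cite[Lemma 3.2]{Ho1}. We include a short proof.

\begin{lemma}\label{l:unit}
Suppose that $\Gamma_K$ lies in a lattice $\Gamma\le PSL_2(\C)$ whose traces are algebraic integers and which contains a rotation of order $3$ fixing $\infty$. Then the translations in $\Gamma$ form the lattice $\Z[\omega]$.
\end{lemma}

\begin{proof}
The translation lattice is invariant under multiplication by $\omega$ and contains $1$. So it equals $\alpha^{-1}\Z[\omega]$ for some $\alpha\in\Z[\omega]$. If $\tau$ is the translation by $\alpha^{-1}$ and $g\in\Gamma$, then $c(g)/\alpha=\mathrm{tr}(\tau g)-\mathrm{tr}(g)$ is an algebraic integer.

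Suppose that $\alpha$ is not a unit. Choose a valuation ring $R$ of $\C$ whose maximal ideal $\mathfrak m$ contains $\alpha$. It contains all algebraic integers, so every $\det(v_j,v_i)$ lies in $\mathfrak m$. The $R$-module $L$ spanned by the $v_j$ is finitely generated and torsion-free, hence free, and its rank is $2$. By (\ref{e:wirt}), consecutive arcs of the diagram have vectors which agree up to sign in $L/\mathfrak mL$. As $K$ is connected, $L/\mathfrak mL$ has dimension at most $1$, a contradiction.
\end{proof}

\section{Short translations and full-sized horoballs}\label{s:horo}

\noindent The aim of this section is to prove Theorem \ref{t:axis}. We begin with notation for an orientable orbifold $\H^3/\Gamma$ of finite volume whose only cusp has type $S^2(3,3,3)$.

Let $P$ be the stabiliser of the cusp point $\infty$, normalised so that its translation subgroup is $T=\Z[\omega]$. The centres of the rotations in $P$ are the vertices of a tiling of $\C$ by equilateral triangles of side $1/\sqrt3$. Let $t$ be the length of the shortest translation on the boundary of the maximal cusp. The maximal horoball $B_\infty$ has height $1/t$.

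For a cusp point $x=g(\infty)\ne\infty$, set $\lambda(x)=|c(g)|$. The horoball at $x$ has diameter $t/\lambda(x)^2$, so $\lambda(x)\ge t$. It is \emph{full-sized}, meaning tangent to $B_\infty$, exactly when $\lambda(x)=t$. Let $X\subset\C$ be the set of centres of full-sized horoballs. Since the horoballs have disjoint interiors,
\begin{equation}\label{e:sep}
|x-q|\ge 1/\lambda(x)\qquad\text{for every cusp point $x\in\C$ and every $q\in X\setminus\{x\}$.}
\end{equation}
Let $p\in X$, and let $g\in\Gamma$ send $p$ to $\infty$. Then $p'=g(\infty)\in X$, and $g(z)=p'-1/(c^2(z-p))$ with $|c|=t$. For $q\in X\setminus\{p\}$, multiplying matrices gives
\begin{equation}\label{e:flip}
\lambda(g(q))=t^2\,|q-p| .
\end{equation}

We need an elementary inequality.

\begin{lemma}\label{l:product}
Let $z$ be a point of an equilateral triangle of side $1$, at distance at least $1/2$ from each vertex. Then the product of the distances from $z$ to any two vertices is at most $\sqrt3/4$.
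\end{lemma}

\begin{proof}
Call the vertices $A,B,C$, and consider $|z-B|\,|z-C|$. The region in question is bounded by three circular arcs of radius $1/2$ centred at the vertices. By the maximum modulus principle it is enough to consider these arcs. On the arc about $B$ we have $|z-B|=1/2$ and $|z-C|\le\sqrt3/2$, and similarly on the arc about $C$. On the arc about $A$, let $\theta\in[-\pi/6,\pi/6]$ be the angle from the bisector. Then
\begin{align*}
|z-B|^2|z-C|^2&=\Big(\tfrac54-\cos(\tfrac\pi6+\theta)\Big)\Big(\tfrac54-\cos(\tfrac\pi6-\theta)\Big)\\
&=\tfrac{21}{16}-\tfrac{5\sqrt3}{4}\cos\theta+\cos^2\theta .
\end{align*}
This is a decreasing function of $\cos\theta\in[\sqrt3/2,1]$, and it equals $3/16$ at $\sqrt3/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:axis}]
We have $t<2$, and must show that each point of $X$ is a rotation centre of $P$. Suppose that $p\in X$ is not.

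\medskip
\noindent\emph{Step 1: $X$ is the orbit of $p$.} By (\ref{e:sep}), distinct points of $X$ are at least $1/t$ apart. The hexagonal disc packing is the densest one, so $X/T$ has at most $t^2<4$ elements. The orbit $P\cdot p$ already accounts for three. Hence $X=P\cdot p$ and $t\ge\sqrt3$.

Choose a triangle of the tiling by rotation centres which contains $p$, and call its vertices $a_1,a_2,a_3$. Put $u_i=\sqrt3\,|p-a_i|$, numbered so that $u_1\le u_2\le u_3$. The rotations about $a_i$ move $p$ a distance $u_i$, so $u_i\ge1/t>1/2$. After scaling by $\sqrt3$, Lemma \ref{l:product} gives
\begin{equation}\label{e:prod}
u_1u_3\le u_2u_3\le\sqrt3/4 .
\end{equation}

\noindent\emph{Step 2: every point of $\C$ is within $u_3/\sqrt3$ of $X$.} Let $p_0$ be the centroid of $a_1a_2a_3$. Its orbit is the vertex set of a tiling by equilateral triangles. Each edge of this tiling is a $P$-image of a segment joining $p_0$ to its image under a rotation about some $a_i$. Send $\gamma p_0$ to $\gamma p$ for each $\gamma\in P$, and extend linearly over the triangles. This defines a continuous map $\C\to\C$ at bounded distance from the identity, so it is onto. Thus $\C$ is covered by triangles with vertices in $X$ and sides of length at most $u_3$. Each point of such a triangle is within $u_3/\sqrt3$ of a vertex.

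\medskip
\noindent\emph{Step 3: $u_1=u_2=1/t$.} Let $i\in\{1,2\}$, let $q$ be the image of $p$ under a rotation about $a_i$, and let $g\in\Gamma$ send $p$ to $\infty$. By (\ref{e:flip}), $\lambda(g(q))=t^2u_i$. If $g(q)\notin X$, then (\ref{e:sep}) and Step 2 give $1/(t^2u_i)\le u_3/\sqrt3$. But by (\ref{e:prod}),
$$t^2u_iu_3<4\cdot\sqrt3/4=\sqrt3 .$$
So $g(q)\in X$, and $t^2u_i=t$.

\medskip
\noindent\emph{Step 4: the contradiction.} For $i=1,2$, the point $\infty$ and the orbit of $p$ under the rotations about $a_i$ span a regular ideal tetrahedron $\Theta_i$, whose four horoballs are mutually tangent. Let $\phi$ be the angle $\angle a_1pa_2$. Step 3 gives $\sin(\phi/2)=t/2$, so $2\pi/3\le\phi<\pi$.

Suppose first that $\phi=2\pi/3$. Then $p=p_0$, and $X$ is a triangular lattice of spacing $1/t$. The pattern of tangent horoballs looks the same from every horoball of the packing. So the quadruples of mutually tangent horoballs span a $\Gamma$-invariant tessellation of $\H^3$ by regular ideal tetrahedra. Then $\Gamma$ is conjugate into $PGL_2(\Z[\omega])$ and is arithmetic, contrary to hypothesis.

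Hence $2\pi/3<\phi<\pi$ and $u_3>1/t$. A point of $X\setminus\{p\}$ is either a translate of $p$, at distance at least $1$ from it, or the image of $p$ under a rotation about some centre $a$, at distance $\sqrt3\,|p-a|$. If $a$ is not one of the $a_i$, this distance is at least $\sqrt3/2>1/t$. So exactly four points of $X$ lie on the circle $S$ of radius $1/t$ about $p$, namely the other finite vertices of $\Theta_1$ and $\Theta_2$. Seen from $p$, the two vertices of $\Theta_i$ lie at angles $\pm\pi/6$ from the direction of $a_i$. The four points therefore divide $S$ into consecutive arcs of angles
$$\frac\pi3,\qquad \phi-\frac\pi3,\qquad \frac\pi3,\qquad \frac{5\pi}3-\phi ,$$
where $\pi/3<\phi-\pi/3<5\pi/3-\phi$.

Since $X$ is a single $P$-orbit, some $\sigma\in\Gamma$ interchanges $p$ and $\infty$. It is unique, because $p$ is not a rotation centre. It has the form $\sigma(z)=p-1/(c^2(z-p))$ with $|c|=t$, so it acts on $S$ as a reflection. By (\ref{e:flip}) it permutes the four points. The second and fourth arcs each have a length shared by no other arc, so this reflection preserves them and interchanges the first and third. Thus $\sigma(\Theta_2)=\Theta_1$.

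Now $\Theta_1$ is invariant under a rotation of order $3$ fixing $\infty$, namely the rotation about $a_1$. It is also invariant under one fixing $p$, namely the conjugate by $\sigma$ of the rotation about $a_2$. These two generate the rotation group $A_4$ of $\Theta_1$. So $\Gamma$ contains a half-turn which interchanges $p$ and $\infty$ and preserves $\Theta_1$. It differs from $\sigma$, contradicting uniqueness.
\end{proof}

\section{Commensurators containing a reflection}\label{s:refl}

\noindent We use the following results. In each of them $K$ is a hyperbolic knot other than the figure-eight, and $K$ has hidden symmetries.

\begin{itemize}
\item[(A)] The underlying space of $\O_{min}(K)$ is an open ball \cite[Corollary 4.11]{BBCW1}. Its cusp has type $S^2(2,3,6)$ or $S^2(3,3,3)$ \cite[Theorem 1.1]{Ho3}. In the second case the abelianisation of $\pi_1^{orb}(\O_{min}(K))$ is a quotient of $\Z/3\times\Z/3$ \cite[Proposition 4.1]{Ho1}.

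\item[(B)] If $K$ is AP, then $\O_{min}(K)$ contains no closed essential $2$-suborbifold \cite[Corollary 3.3]{BBCW2}. Consequently its group has integral traces; see \cite{Ba} and the proof of \cite[Theorem 1.7]{BBCW2}.

\item[(C)] If the cusp cross section of $\O_{full}(K)$ is a Euclidean reflection orbifold, then $\O_{full}(K)$ is a reflection orbifold \cite[Lemma 2.2]{BBCW2}. If $K$ is AP and its complement covers a reflection orbifold, then $K$ is dodecahedral \cite[Theorem 1.2]{BBCW2}.

\item[(D)] Suppose that $\O_{min}(K)$ contains no closed essential $2$-suborbifold and admits a reflection. By \cite[Theorem 1.9]{BBCW2} and its proof, together with (A), either $\O_{min}(K)$ is the orientation double cover of a tetrahedral reflection orbifold, or it has an $S^2(3,3,3)$ cusp and a reflection $r$ for which the singular graph takes one of the following two forms.

\emph{Type $Y333$.} There are five vertices $v_0,v_L,v_R,x_1,x_2$. Each of $v_0,v_L,v_R$ is joined by an edge to the cusp, to $x_1$ and to $x_2$. The reflection $r$ fixes the three edges at $v_0$ and interchanges $v_L$ and $v_R$.

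\emph{Type $XO$.} There are three vertices $w_1,w_2,x$. Two edges join $w_1$ to $w_2$, and one joins $w_1$ to $x$. One edge from the cusp ends at $w_2$, and the other two end at $x$.
\end{itemize}

Edges are labelled by the orders of their isotropy groups. We will not need the lists of labels in \cite{BBCW2}, only the following constraint.

\begin{lemma}\label{l:cycle}
If $\O_{min}(K)$ has an $S^2(3,3,3)$ cusp, then its singular graph has no cycle all of whose edges are labelled $2$.
\end{lemma}

\begin{proof}
The underlying space is a ball. Linking number modulo $2$ with such a cycle would define a surjection $\pi_1^{orb}(\O_{min}(K))\to\Z/2$, contrary to (A).
\end{proof}

\begin{proposition}\label{p:models}
If $\O_{min}(K)$ has type $Y333$ or $XO$, then the meridian of $K$ has length at least $2$.
\end{proposition}

\begin{proof}
Write $\O_{min}(K)=\H^3/\Gamma$ and $\O_{full}(K)=\H^3/\Gamma^\pm$, and adopt the notation of Section \ref{s:horo}. The groups $\Gamma_K$, $\Gamma$ and $\Gamma^\pm$ each have one cusp, so they determine the same maximal horoball packing. In particular the meridian has length at least $t$. Suppose that $t<2$.

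By Theorem \ref{t:axis}, we may assume that $0\in X$ and that the vertical geodesic over $0$ is an axis of order $3$. Let $y_0$ be its point of height $1/t$, where two horoballs are tangent. No vertex of the singular set lies in the interior of a horoball of the packing. In neither model does an edge run from the cusp to itself, so $y_0$ projects to a vertex. The stabiliser of $y_0$ preserves the pair of horoballs tangent there, and so is dihedral of order $6$. Thus some edge from the cusp ends at a vertex with labels $(3,2,2)$, and $y_0$ lies over this vertex.

In type $XO$, the vertex $x$ has two edges labelled $3$, so the vertex in question must be $w_2$. The two edges joining $w_1$ to $w_2$ then contradict Lemma \ref{l:cycle}.

Consider type $Y333$. The edges $v_Lx_i$ and $v_Rx_i$ are interchanged by $r$, so they have the same label $n_i$. By Lemma \ref{l:cycle}, $n_1$ and $n_2$ are not both $2$. Hence $y_0$ lies over $v_0$, and the edges $v_0x_1$ and $v_0x_2$ are labelled $2$. The labels $(n_i,n_i,2)$ at $x_i$ are spherical, so $n_i\in\{2,3\}$. We may assume that $n_2=3$, so that the isotropy group at $x_2$ is $A_4$.

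We now locate some mirrors of $\Gamma^\pm$. The reflection $r$ fixes the class $\Z[\omega]$ of rotation centres and interchanges the other two classes. So the vertical mirrors of $\Gamma^\pm$ lie over the lines of the tiling by unit equilateral triangles with vertex set $\Z[\omega]$. Let $\Pi$ be the mirror over the real axis.

The axes of the three half-turns fixing $y_0$ form six rays from $y_0$, equally spaced. They project alternately to the edges $v_0x_1$ and $v_0x_2$. The reflection in $\Pi$ induces $r$, so it preserves each of the two alternating triples of rays. It follows that $\Pi$ contains one of the three axes. The product of the corresponding half-turn with the reflection in $\Pi$ is the reflection in the hemisphere $H_0$ of radius $1/t$ centred at $0$. Hence $H_0$ is a mirror, and so is its translate $H_1=H_0+1$. Put $y_1=y_0+1$. Because $t<2$, the three planes $\Pi$, $H_0$ and $H_1$ meet in a point $y\in\H^3$, lying over $1/2$.

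The mirrors of $\Gamma^\pm$ cut $\H^3$ into convex polyhedra with non-obtuse dihedral angles. A non-vertical mirror misses the interior of $B_\infty$, since the images of $B_\infty$ do not overlap. So one of these polyhedra, $Q$, contains the part of $B_\infty$ above the triangle with vertices $0$, $1$ and $1+\omega$. The points $y_0$ and $y_1$ are vertices of $Q$. The only mirrors through $y_j$ are three vertical ones and $H_j$, so $\Pi$, $H_0$ and $H_1$ all contain faces of $Q$. By a theorem of Andreev \cite{An}, if the planes of some faces of a non-obtuse hyperbolic polyhedron have a common point, then so do the faces. Thus $y$ is a vertex of $Q$, and the segments $e_0=[y_0,y]$ and $e_1=[y_1,y]$ are edges of $Q$.

The segment $e_0$ and the translate $e_1-1$ leave $y_0$ along opposite rays of one axis. So one of $e_0,e_1$ begins with a lift of the edge $v_0x_1$, and the other with a lift of $v_0x_2$.

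Suppose that an interior point $z$ of $e_j$ lies over a vertex of $\O_{min}(K)$. The only mirrors through $z$ are $\Pi$ and $H_j$. So the stabiliser of $z$ in $\Gamma$ preserves the line $\Pi\cap H_j$. It is therefore $\Z/2\times\Z/2$, and contains a half-turn which reverses that line. This half-turn interchanges $y_j$ and $y$, since these are the first points on either side of $z$ at which another mirror crosses the line. In particular $y$ lies over $v_0$.

The isotropy group at $x_2$ is $A_4$, so no such point $z$ lies over $x_2$. Following the segment which begins with a lift of $v_0x_2$, we conclude that $y$ lies over $x_2$. Then $y$ does not lie over $v_0$, so the other segment has no interior point over a vertex. Hence $y$ also lies over $x_1$. This is absurd, since $x_1\neq x_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:AP}]
For (1), the hypothesis says that the full commensurator contains an orientation-reversing element. As there is only one cusp, some such element fixes $\infty$. A plane crystallographic group which contains a rotation of order $3$ and does not preserve orientation contains a reflection. So $\O_{min}(K)$ admits a reflection. By (B) we may apply (D). The tetrahedral case is excluded by (C), since $K$ is not dodecahedral. Proposition \ref{p:models} deals with the other two.

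For (2), suppose that such a homeomorphism exists, and use the normalisation of Section \ref{s:mer}. The homeomorphism preserves the longitude and inverts the meridian. So it gives an element of the full commensurator which fixes $\infty$ and acts on $\C$ with linear part $z\mapsto-\bar z$. By (A), (B) and Lemma \ref{l:unit}, the translations in the commensurator form the lattice $\Z[\omega]$.

The full cusp group is one of the crystallographic groups $p6m$, $p3m1$ and $p31m$. In $p31m$ the mirrors are parallel to the shortest translations, so the orientation-reversing linear parts are $z\mapsto\omega^j\bar z$. None of these is $z\mapsto-\bar z$. The other two groups are generated by the reflections in the sides of a triangle. By (C), $K$ is dodecahedral, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
An achiral knot complement has an orientation-reversing isometry, so it covers a non-orientable orbifold. The knot $K$ is AP, and by Lemma \ref{l:two} its meridian is shorter than $2$. Now apply Theorem \ref{t:AP}(1).
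\end{proof}

\begin{proof}[Proof of Corollary \ref{c:class}]
An achiral hyperbolic knot without hidden symmetries is the only knot in its commensurability class \cite[Proposition 7.1]{BBCW1}. The same is true of the figure-eight \cite{Re}. By Theorem \ref{t:main}, the remaining case is that $K$ is dodecahedral. Then $S^3\setminus K'$ covers the tetrahedral orbifold $\O_{min}(K)$ and so decomposes into regular ideal dodecahedra \cite[\S 9]{NR}. By \cite{Ho2}, $K'$ is one of the two dodecahedral knots.
\end{proof}

\end{document}
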